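# The wake of a quark moving through a strongly coupled $\mathcal N=4$ supersymmetric Yang-Mills plasma: hydrodynamics to all orders in gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauge/string duality is used to match the wake of a heavy quark in strongly coupled $\mathcal N=4$ supersymmetric Yang-Mills plasma onto hydrodynamics at every order in gradients. The effective source is given exactly by a radial integral along the trailing string, and its gradient expansion converges in an explicit domain. At any fixed spatial resolution, and for any velocity $0<v<1$, hydrodynamics of order $N$ reproduces the complete stress-energy tensor at distance $R$ with error $O(R^{-1-N/2})$, uniformly in direction. All coefficients needed for $N=4$ are found in closed form. The $L^2$ norm of the error outside radius $R$ is then $O(R^{-2})$, whereas no exponent better than $R^{-1}$ is possible in second order hydrodynamics.

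## I. Introduction

A fast parton crossing a quark-gluon plasma leaves a wake. Its diffusive component has now been observed in heavy ion collisions [1], and linearized hydrodynamics with a localized source is used to model it [2]. The accuracy of such a description can be examined in $\mathcal N=4$ supersymmetric Yang-Mills (SYM) theory at large $N_{\rm c}$ and large 't Hooft coupling $\lambda$. There a heavy quark is dual to a trailing string [3], and the change $\Delta T^{\mu\nu}$ which it induces in the stress-energy tensor is calculable on all scales [4].

Chesler and Yaffe [5] derived the effective hydrodynamic source through first order in gradients. They found numerically that Navier-Stokes hydrodynamics describes the wake well at distances as short as $1.6/T$. Gubser and Yarom [6] extended the first order matching to general probes. The highest order matching known to us is that of Hong, Teaney and Chesler [7], who obtained the second order source from numerical fits at $v\to1$. These works do not bound the difference between the complete wake and its hydrodynamic approximation.

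More is known when there is no source. Following Lublinsky and Shuryak [8], Bu and Lublinsky [9] constructed the linearized constitutive relation to all orders, with analytic coefficients through third order. The shear dispersion relation has been expanded analytically to order $q^{10}$ [10], and convergence of source-free expansions was studied in Refs. [11, 12].

In this paper we solve the sourced problem to all orders. There are three results.

1. We obtain an exact formula for the effective source, Eqs. (4.14) and (4.15), and show that its gradient expansion converges in the domain (4.12).
2. We evaluate the source through third order and the constitutive relation through fourth order, for arbitrary velocity, in Eqs. (5.1)–(5.4).
3. We bound the position space error of hydrodynamics of any order, Eq. (5.6). The bound holds on the Mach cone, inside the diffusion wake, and at the speed of sound. We also show that the approximations of Refs. [5, 7] cannot attain the accuracy reached here.

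Section II fixes notation and Section III sets up the hydrodynamic problem. Section IV derives the exact constitutive relation and source from the Einstein equations. Section V contains the explicit coefficients and the error bounds, which are discussed in Section VI. Section VII concludes. Two appendices show that there are no singularities at real nonzero momentum and evaluate the required integrals.

## II. Definitions and Conventions

We set $\pi T$ and the AdS radius to one. Fourier modes are proportional to $e^{-i\omega t+i\mathbf q\cdot\mathbf x}$, and $z\equiv-i\omega$. The *degree* of a monomial is its total degree in $z$ and $\mathbf q$. Angle brackets denote the symmetric traceless part,
$$q_{\langle i}v_{j\rangle}=\tfrac12(q_iv_j+q_jv_i)-\tfrac13\delta_{ij}\,\mathbf q\cdot\mathbf v .$$

The quark has constant velocity $\mathbf v$, with $0<v<1$. The force needed to maintain this velocity is $\mu\mathbf v$, where [3]
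$$\mu=\frac{\sqrt\lambda}{2\pi\sqrt{1-v^2}} .\tag{2.1}$$
We omit the factor $2\pi\delta(\omega-\mathbf v\cdot\mathbf q)$ common to all steady state amplitudes, and measure positions from the quark.

On symmetric traceless tensors define
$$(P\alpha)_{ij}\equiv2q_k\,q_{\langle i}\alpha_{j\rangle k},\qquad \tilde P\equiv P-q^2 .\tag{2.2}$$
The eigenvalues of $P$ are $0$, $q^2$ and $\frac43q^2$, for helicity two, one and zero respectively. Unlike a helicity projector, $P$ is polynomial in $\mathbf q$. The tensors
$$V_{ij}\equiv v_{\langle i}v_{j\rangle},\qquad X_{ij}\equiv iq_{\langle i}v_{j\rangle},\qquad Q_{ij}\equiv q_{\langle i}q_{j\rangle}\tag{2.3}$$
satisfy
$$PV=2zX-\tfrac23v^2Q,\qquad PX=q^2X-\tfrac13zQ,\qquad PQ=\tfrac43q^2Q .\tag{2.4}$$

We define $\Delta T^{\mu\nu}$ by subtracting the equilibrium stress-energy tensor and the point mass of the quark. The zero temperature field of the quark is not subtracted. We write $\mathcal E\equiv\Delta T^{00}$ and $S_i\equiv\Delta T^{0i}$. Finally, $L\equiv\ln2$, $G$ is Catalan's constant, $c_{\rm s}=1/\sqrt3$, and $C$, $c$ denote positive constants which may change from line to line.

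## III. Hydrodynamic Description

### A. Equations of Motion and Effective Source

The tensor $\Delta T^{\mu\nu}$ is traceless and obeys [5, 6]
$$\partial_\mu\Delta T^{\mu\nu}=\mu\,(v^2,\mathbf v)^\nu\,\delta^3(\mathbf x-\mathbf vt).\tag{3.1}$$
We will show in Section IV that, at small but finite momentum, its spatial components are exactly
$$\Delta T_{ij}=\tfrac13\mathcal E\,\delta_{ij}-\tfrac i2\,H\,q_{\langle i}S_{j\rangle}+\tau_{ij},\tag{3.2}$$
$$\tau=\mu\,(\phi_1V+\phi_2X+\phi_3Q).\tag{3.3}$$
Here the operator $H(z,q^2,P)$ and the functions $\phi_n(z,q^2)$ are analytic near the origin. The Navier-Stokes relation is $H=1$. A local stress $\tau$ of this kind appears in Refs. [5, 6]. The parametrization (3.3) is that of Ref. [7], with $\phi_2$ rescaled by a factor of two.

Let $H_{\rm T}$ and $H_{\rm L}$ be the values of $H$ at $P=q^2$ and $P=\frac43q^2$, and split $\mathbf S$ into parts transverse and parallel to $\mathbf q$. Eq. (3.1) becomes
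$$z\mathcal E+i\mathbf q\cdot\mathbf S=\mu v^2,\qquad
z\mathbf S+\tfrac i3\mathbf q\,\mathcal E+\tfrac14q^2H_{\rm T}\mathbf S_{\rm T}+\tfrac13q^2H_{\rm L}\mathbf S_{\rm L}=\mathbf J .\tag{3.4}$$
The effective source $J_i=\mu v_i-iq_j\tau_{ij}$ equals $\mu(\phi_vv_i+i\phi_qq_i)$, with
$$\phi_v=1+z\phi_1+\tfrac12q^2\phi_2,\qquad \phi_q=\tfrac13v^2\phi_1+\tfrac16z\phi_2-\tfrac23q^2\phi_3 .\tag{3.5}$$

We abbreviate Eq. (3.4) as $M\Psi=\mathcal J$, where $\Psi=(\mathcal E,\mathbf S)$. By Eq. (3.2), both $M$ and $\mathcal J$ are analytic in $\mathbf q$.

*Hydrodynamics of order $N\ge1$* is defined by keeping the terms of $H$ and $\mathcal J$ of degree at most $N-1$. Its constitutive relation has up to $N$ derivatives, and
$$M_N\Psi_N=\mathcal J_N,\qquad M-M_N=O(q^{N+2}),\qquad \mathcal J-\mathcal J_N=O(q^N).\tag{3.6}$$
Keeping further terms in the source changes none of the estimates below. The comparisons in Refs. [5] and [7] are of order $N=1$ and $N=2$.

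### B. Sound and Diffusion Modes

Solving Eq. (3.4) gives
$$\mathbf S_{\rm T}=\frac{\mu\phi_v\mathbf v_{\rm T}}{D_{\rm T}},\qquad
\mathcal E=\frac{\mu\left[v^2(z+\frac13q^2H_{\rm L})+z\phi_v+q^2\phi_q\right]}{D_{\rm L}},\tag{3.7}$$
where
$$D_{\rm T}=-i\omega+\tfrac14q^2H_{\rm T},\qquad D_{\rm L}=c_{\rm s}^2q^2-\omega^2-\tfrac i3\omega q^2H_{\rm L}.\tag{3.8}$$
Take $\mathbf q$ real and small, so that $H=1+O(q)$. Comparing real and imaginary parts yields
$$|D_{\rm T}|\ge c\,(q^2+|\omega|),\qquad |D_{\rm L}|\ge c\,q\left(q^2+\big||\omega|-c_{\rm s}q\big|\right).\tag{3.9}$$
For the second inequality the real part suffices when $|\omega|<c_{\rm s}q/2$. Otherwise the imaginary part supplies the $q^3$ term.

The entries of the longitudinal $2\times2$ block of $M$ are $O(q)$, and its determinant is $D_{\rm L}$. Using $\partial M^{-1}=-M^{-1}(\partial M)M^{-1}$, we obtain for any momentum derivative of order $m$
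$$\|\partial^mM^{-1}\|\le C\,d^{-1-m},\qquad d\equiv q^2+\min\left(|\omega|,\big||\omega|-c_{\rm s}q\big|\right).\tag{3.10}$$
The same bounds hold for $M_N$.

## IV. Gravitational Description

We follow the strategy of Ref. [9]: solve the dynamical Einstein equations for a prescribed boundary momentum density, and impose energy-momentum conservation afterwards. We add a bulk source and reduce the problem to a single integral equation whose kernel can be bounded.

### A. Equations of Motion

In ingoing Bondi-Sachs gauge [13] the perturbed AdS-Schwarzschild metric is
$$ds^2=\frac1{u^2}\Big[-f\,dt^2-2\,dt\,du+d\mathbf x^2+\frac{\kappa_5^2}2\big(h_{tt}dt^2-4\beta\,dt\,du+2U_i\,dt\,dx^i+\alpha_{ij}dx^idx^j\big)\Big].\tag{4.1}$$
Here $f=1-u^4$, $\alpha_{ij}$ is traceless, and $\kappa_5^2=4\pi^2/N_{\rm c}^2$. The retarded solution is the one regular at the horizon $u=1$.

With bulk stress-energy tensor $t_{MN}$, the $uu$, $ui$ and $\langle ij\rangle$ linearized Einstein equations are
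$$\beta'=-\tfrac13u\,t_{uu},\tag{4.2a}$$
$$\Big(\frac{U_i'}{u^3}\Big)'-\frac{iq_j\alpha_{ij}'}{u^3}+\frac{2iq_i(u^3\beta)'}{u^6}=-\frac{4t_{ui}}{u^3},\tag{4.2b}$$
$$\Big(\frac{f\alpha_{ij}'}{u^3}\Big)'-z\Big[\frac{\alpha_{ij}'}{u^3}+\Big(\frac{\alpha_{ij}}{u^3}\Big)'\Big]+\Big(\frac{2iq_{\langle i}U_{j\rangle}}{u^3}\Big)'+\frac{(\tilde P\alpha-4Q\beta)_{ij}}{u^3}=-\frac{4t_{\langle ij\rangle}}{u^3}.\tag{4.2c}$$
Primes denote $\partial_u$, and $h_{tt}$ does not appear. For $\beta=t_{MN}=0$, Eqs. (4.2b,c) are Eqs. (2.26) and (2.31) of the second paper in Ref. [9], with $r=1/u$, $j_i=U_i/u^4$, and the seed velocity there set to zero. The $\beta$ terms can be checked on the pure gauge solution $\alpha=-2uQ$, $\beta=z/2$, $U_i=iq_i(-f+zu+q^2u^2/3)$.

Let $\theta\equiv\arctan u$ and $a\equiv1/(1+u^2)$. In these coordinates the trailing string lies at $\mathbf x=\mathbf v(t+\theta)$. Transforming its stress-energy tensor, Eq. (2.26) of Ref. [7], from Schwarzschild time $t+\int_0^u du/f$ gives
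$$t_{uu}=\mu v^2\,ua^2e^{z\theta},\qquad t_{ui}=-\mu v_i\,ua\,e^{z\theta},\qquad t_{ij}=\mu v_iv_j\,u\,e^{z\theta}.\tag{4.3}$$

### B. SYM Stress Tensor

Because the string reaches the boundary, reading off $\Delta T^{\mu\nu}$ in the gauge (4.1) involves contact terms. In Schwarzschild time and the gauge $h_{uM}=0$, the perturbation normalized as in Eq. (4.1) behaves as [5, 6]
$$h_{\mu\nu}=u^3h^{(3)}_{\mu\nu}+u^4\Delta T_{\mu\nu}+\cdots,\qquad h^{(3)}_{\mu\nu}=\tfrac43\mu\left[v_\mu v_\nu+\tfrac13(1-v^2)\eta_{\mu\nu}\right],\tag{4.4}$$
with $v^\mu=(1,\mathbf v)$.

Passing to ingoing time multiplies these components by $1+zu+\cdots$ and generates $h_{uu}=h_{tt}$ and $h_{ui}=h_{ti}$ at leading order. Near the boundary a diffeomorphism acts by
$$\delta h_{MN}=\partial_M\xi_N+\partial_N\xi_M-2\xi^u\eta_{MN}/u,$$
where indices are lowered with the flat metric $\eta=-dt^2-2\,dt\,du+d\mathbf x^2$. The components $h_{uu}$, $h_{ui}$ and $h_{kk}$ are removed by
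$$\xi_u=-\tfrac18u^4h^{(3)}_{tt},\qquad \xi_i=-\tfrac14u^4h^{(3)}_{ti},\qquad \xi^u=\tfrac16u^4h^{(3)}_{kk},\qquad \xi_t=\xi_u-\xi^u,\tag{4.5}$$
up to $O(u^5)$ terms which do not affect what follows. The $u^3$ and $u^4$ coefficients of $\alpha$ and $\mathbf U$ are therefore
$$\begin{aligned}\alpha^{(3)}&=\tfrac43\mu V,&\alpha^{(4)}_{ij}&=\Delta T_{\langle ij\rangle}+\mu\left(\tfrac43zV+\tfrac23X\right)_{ij},\\
\mathbf U^{(3)}&=-\tfrac43\mu\mathbf v,&\mathbf U^{(4)}&=-\mathbf S-\mu\left(z\mathbf v+\tfrac i{18}(6+v^2)\mathbf q\right).\end{aligned}\tag{4.6}$$
For a general probe with $t_{MN}=O(u^3)$, the same relations hold with the $\mu$ terms omitted.

### C. Convergence of the Gradient Expansion

Define three operators on continuous functions on $[0,1]$:
$$\mathcal Iy=\int_0^uy\,ds,\qquad \mathcal Ky=\frac1{u^3}\int_0^us^3y\,ds,\qquad \mathcal Ry=\frac1f\int_u^1y\,ds .\tag{4.7}$$
Write $\alpha=u^3(\alpha^{(3)}+\mathcal Ky)$, so that $y(0)=4\alpha^{(4)}$. Moving $\beta$ and the $u^3$ terms to the right in Eq. (4.2) produces the sources
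$$\begin{aligned}\rho_i&=-\frac{4t_{ui}}{u^3}-\frac{2iq_i(u^3\beta)'}{u^6}+\frac{3U_i^{(3)}}{u^2}+\frac{3iq_j\alpha^{(3)}_{ij}}u,\\
\sigma_{ij}&=\frac{4(t_{\langle ij\rangle}-Q_{ij}\beta)}{u^3}+\Big(\tilde P-\frac3{u^2}-\frac{3z}u-9u^2\Big)\alpha^{(3)}_{ij}.\end{aligned}\tag{4.8}$$
For the string, $\beta=-\frac13\mu v^2u^3b$ with $b\equiv u^{-3}\int_0^us^2a^2e^{z\theta}ds$. Hence
$$\begin{aligned}\rho_i&=4\mu v_i\,\frac{ae^{z\theta}-1-zu}{u^2}-2i\mu v^2q_i\,\frac{2-3b-a^2e^{z\theta}}{3u},\\
\sigma&=4\mu\Big[\frac{e^{z\theta}-1-zu}{u^2}-3u^2+\frac{\tilde P}3\Big]V+\frac43\mu v^2b\,Q .\end{aligned}\tag{4.9}$$
Both are continuous on $[0,1]$ and entire in $z$ and $\mathbf q$.

Eq. (4.2b) integrates to $U_i/u^3=U_i^{(3)}+uU_i^{(4)}+\mathcal{KI}(iq_jy_{ij}+\rho_i)$. Substitute this in Eq. (4.2c) and use
$$(\mathcal{KI}y)'=\tfrac14\int_0^u\left(1+3s^4/u^4\right)y\,ds .$$
The result is $-(fy)'=g+\mathcal Gy$, with
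$$\begin{aligned}g_{ij}&=2iq_{\langle i}U^{(4)}_{j\rangle}+\sigma_{ij}+2iq_{\langle i}(\mathcal{KI}\rho_{j\rangle})',\\
\mathcal Gy&=-z\left[y+(\mathcal Ky)'\right]+\int_0^uk(s/u)\,y(s)\,ds,\\
k(x)&\equiv\tilde Px^3-\tfrac14P(1+3x^4).\end{aligned}\tag{4.10}$$
Regularity requires $fy$ to vanish at the horizon, so
$$y=\mathcal Rg+\mathcal{RG}\,y .\tag{4.11}$$

We now bound $\mathcal{RG}$ in the supremum norm. For the term proportional to $z$,
$$\big|\mathcal R[y+(\mathcal Ky)']\big|=\frac1f\left|\int_u^1(1+s^3)y\,ds-\frac{1-u^3}{u^3}\int_0^us^3y\,ds\right|\le\frac{1-u+\frac14f+\frac14(u-u^4)}f\|y\|\le\frac54\|y\| .$$
At the three eigenvalues of $P$, the kernel $-k/q^2$ equals
$$x^3,\qquad \tfrac14(1+3x^4),\qquad \tfrac13(1-x^3+3x^4).$$
These are nonnegative, with integrals $\frac14$, $\frac25$ and $\frac9{20}$ over $[0,1]$. Since $\mathcal Ru=a/2\le\frac12$, the $k$ term has norm at most $\frac9{20}|q^2|$.

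For complex $\mathbf q$, put $P$ in triangular form and apply these bounds to each diagonal entry. It follows that $\mathcal{RG}$ has spectral radius less than one whenever
$$\frac54\,|\omega|+\frac9{40}\,|q^2|<1 .\tag{4.12}$$
In this domain Eq. (4.11) has a unique solution, given by iteration and analytic in $(\omega,\mathbf q)$. The domain is preserved when $(\omega,\mathbf q)$ is multiplied by any complex number of modulus at most one. The expansion by degree therefore converges throughout it. For every velocity the domain includes all real momenta with $q\le0.7\,\pi T$.

### D. Exact Source

Set $y=\mathcal Rh$. Then $h=g+\mathcal{GR}h$ and $y(0)=\int_0^1h\,du$. Transposing gives $y(0)=\int_0^1A\,g\,du$, where $A=1+\mathcal R^{\rm T}\mathcal G^{\rm T}A$. We also need the function $B$ defined by $\int_0^1A\,(\mathcal{KI}\rho)'\,du=\int_0^1B\rho\,du$. Explicitly,
$$\begin{aligned}fA'&=-2zA+\int_u^1\Big[\frac{3zu^3}{s^4}+k(u/s)\Big]A(s)\,ds,\qquad A(0)=1,\\
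B&=\frac14\int_u^1\Big(1+\frac{3u^4}{s^4}\Big)A(s)\,ds .\end{aligned}\tag{4.13}$$
These functions depend on $u$, $z$, $q^2$ and $P$, but not on the probe. The iteration for $A$ converges in $L^1[0,1]$ in the domain (4.12).

For any probe with $t_{MN}=O(u^3)$, the relation $\Delta T_{\langle ij\rangle}=\frac14y_{ij}(0)$ now gives the traceless part of Eq. (3.2), with
$$H=\int_0^1A\,du,\qquad \tau_{ij}=\frac14\int_0^1\left[A\,\sigma_{ij}+2iB\,q_{\langle i}\rho_{j\rangle}\right]du .\tag{4.14}$$
At degree zero, $\tau_{ij}=\int_0^1t_{\langle ij\rangle}\,du/u^3$, which is the result of Gubser and Yarom [6].

For the quark we include the contact terms (4.6) and use Eq. (2.4). The operator $H$ is unchanged, and
$$\boxed{\begin{aligned}\frac\tau\mu={}&\int_0^1du\;A\left[\Big(\frac{e^{z\theta}-1-zu}{u^2}-3u^2-\frac{q^2}3\Big)V+\frac z6X+\Big(\frac{6-7v^2}{36}+\frac{v^2b}3\Big)Q\right]\\
&+\int_0^1du\;B\left[2\,\frac{ae^{z\theta}-1-zu}{u^2}X+v^2\,\frac{2-3b-a^2e^{z\theta}}{3u}Q\right]-\frac43zV-\frac23X .\end{aligned}}\tag{4.15}$$
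By Eq. (2.4), $P$ acts triangularly on $V$, $X$, $Q$. Hence $\tau$ has the form (3.3), with each $\phi_n$ analytic in the domain (4.12). Moreover, to all orders, $\phi_1$ and $\phi_2$ are independent of velocity and $\phi_3$ is a first degree polynomial in $v^2$.

## V. Results

### A. Effective Source and Transport Coefficients

The integrals in Eq. (4.15) are evaluated through degree two in Appendix B:
$$\begin{aligned}\phi_1&=-1-\frac L2z+\frac{\pi^2-12L^2}{48}z^2-\frac{\pi-2L}8(z^2+q^2)+\cdots,\\
\phi_2&=-1+\frac{6+\pi-8L}8z+\cdots,\qquad \phi_3=\frac16-\frac{2+\pi-4L}{24}v^2+\cdots.\end{aligned}\tag{5.1}$$
With $\chi\equiv(\pi^2-12L^2-6\pi+12L)/48$, the source $\mathbf J=\mu(\phi_v\mathbf v+i\phi_q\mathbf q)$ through third order is given by
$$\begin{aligned}\phi_v&=1-z-\frac{Lz^2+q^2}2+\chi z^3+\frac{6-\pi-4L}{16}zq^2+\cdots,\\
\phi_q&=-\frac{v^2}3-\frac{1+Lv^2}6z+\Big[\frac{6+\pi-8L}{48}+\frac{\chi v^2}3\Big]z^2-\Big[\frac19-\frac{4-\pi-2L}{72}v^2\Big]q^2+\cdots.\end{aligned}\tag{5.2}$$
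In position space, $z\to\partial_t$ and $i\mathbf q\to\nabla$ act on $\delta^3(\mathbf x-\mathbf vt)$.

The constitutive relation through four derivatives is
$$H=1+H_1z+H_2z^2+H_3z^3+(H_P+H_{zP}z)P+(H_{\tilde P}+H_{z\tilde P}z)\tilde P+\cdots,\tag{5.3}$$
with
$$\begin{aligned}H_1&=\frac L2-1,\qquad H_2=\frac12-\frac{3L}4+\frac\pi8+\frac{L^2}4-\frac{\pi^2}{48},\qquad H_P=-\frac18,\qquad H_{\tilde P}=\frac{\pi+2L-4}8,\\
H_{zP}&=\frac{14-8L-\pi}{32},\qquad H_{z\tilde P}=\frac\pi8-\frac L2+\frac{L^2}4+\frac{\pi L}{16}-\frac{\pi^2}{64}-\frac G4,\\
H_3&=\frac L2-\frac\pi8-\frac{L^2}2+\frac{\pi L}{16}+\frac{5\pi^2}{192}-\frac G4+\frac{L^3}8-\frac{\pi^2L}{48}+\frac{7\zeta(3)}{64}.\end{aligned}\tag{5.4}$$
Eqs. (5.2)–(5.4) completely specify hydrodynamics of order $N=4$.

Earlier work provides four checks.

* At first order, $\mathbf J=\mu(\mathbf v+i\omega\mathbf v-\frac i3v^2\mathbf q)$, as found in Ref. [5].
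* Ref. [7] eliminates time derivatives from the constitutive relation. Using $z\mathbf S=\mu\mathbf v-\frac i3\mathbf q\mathcal E+\cdots$ in Eq. (3.2) shifts $\phi_2$ by $-H_1/2$. In the notation of that paper we then find $\phi_1^{(1,0)}=-L/2\approx-0.347$ and $\phi_2^{(0,0)}=-(2+L)/8\approx-0.337$. The fitted values are $-0.34$ and $-0.33$.
* The first line of Eq. (5.4) reproduces the analytic expansions of the viscosity functions in Ref. [9], which are $\eta=2H_{\rm T}$ and $\zeta=2(H_{\rm T}-H_{\rm L})/q^2$.
* At fixed $\omega$ and $q$, the helicity zero bulk source of Ref. [5] depends on velocity only through $\mu[(2+v^2)q^2-3\omega^2]$. The numerator of $\mathcal E$ in Eq. (3.7) must therefore be proportional to $v^2+1-zH_{\rm L}$ on the curve $D_{\rm L}=0$. Eq. (5.2) satisfies this through relative order $z^3$, a test which involves every coefficient in Eq. (5.1). At $\omega=0$ it gives $\mathcal E=-\frac16\mu(2+v^2)q^2+\cdots$, which also has the required factor.

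### B. Accuracy in Position Space

The wake is singular at the quark, so, as in Ref. [5], we view it through a momentum window. Let $w(\mathbf q)$ be any smooth, compactly supported function equal to one near the origin. Its support may be arbitrarily large and need not lie in the domain (4.12). Let $w_N$ be such a function whose support contains no zero of $\det M_N$ except $\mathbf q=0$. By Eq. (3.9), any sufficiently small support will do. The error of hydrodynamics of order $N$ is
$$\delta^{\mu\nu}_N(\mathbf x)\equiv\int\frac{d^3q}{(2\pi)^3}\,e^{i\mathbf q\cdot\mathbf x}\left[w\,\Delta T^{\mu\nu}-w_N\,\Delta T_N^{\mu\nu}\right],\tag{5.5}$$
where $\Delta T_N^{\mu\nu}$ is built from $\Psi_N$ and the truncated Eq. (3.2).

Our main result is that, for every $N\ge1$, every $0<v<1$ and all $R\ge1$,
$$\boxed{\;\sup_{|\mathbf x|\ge R}|\delta_N|\le\frac C{R^{1+p}},\qquad\Big(\int_{|\mathbf x|\ge R}|\delta_N|^2\,d^3x\Big)^{1/2}\le\frac C{R^{p}},\qquad p=\begin{cases}N/2,&v\ge c_{\rm s},\\ \lceil N/2\rceil,&v<c_{\rm s}.\end{cases}\;}\tag{5.6}$$
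The constant is proportional to $\mu$ and depends on $N$, $v$ and the windows.

For comparison, the Navier-Stokes diffusion wake is $\mu\mathbf v\,e^{-2v(x_\parallel+|\mathbf x|)}/(\pi|\mathbf x|)$ [5]. Its height is of order $1/R$, and its $L^2$ norm on the shell $R<|\mathbf x|<2R$ is of order one. Both bounds thus correspond to a relative error $R^{-p}$.

#### 1. General velocity

Let $\hat\delta$ be the bracket in Eq. (5.5). Appendix A shows that $\Delta T^{\mu\nu}$ is analytic at every real $\mathbf q\ne0$. The part of $\hat\delta$ outside a small ball is therefore smooth with compact support, and its Fourier transform decays faster than any power. The same is true of the contribution of $\tau$ to the spatial stress.

Inside the ball,
$$\Psi-\Psi_N=M^{-1}(\mathcal J-\mathcal J_N)-M^{-1}(M-M_N)M_N^{-1}\mathcal J_N .$$
Since $q^2\le d\le Cq$, Eqs. (3.6) and (3.10) imply
$$|\partial^m\hat\delta|\le C\,q^N d^{-1-m}.\tag{5.7}$$
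By Eq. (3.2), the remaining part of the spatial stress obeys the same bound.

Use a smooth dyadic partition of unity to write $\hat\delta=\sum_\epsilon\hat\delta_\epsilon$, where $\epsilon=2^{-j}$ and $\hat\delta_\epsilon$ is supported in $\epsilon/2\le q\le2\epsilon$. Each piece obeys Eq. (5.7). If $\vartheta$ is the angle between $\mathbf q$ and $\mathbf v$, then
$$d=q\left[q+{\rm dist}\big(v\cos\vartheta,\{0,\pm c_{\rm s}\}\big)\right].$$
The angular measure is uniform in $\cos\vartheta$. Hence for $s>1$ and any $v>0$, including $v=c_{\rm s}$,
$$\int_{q\sim\epsilon}d^{-s}\,d^3q\le C\,\epsilon^{3-s}\,\epsilon^{1-s}=C\,\epsilon^{4-2s}.\tag{5.8}$$
The $L^1$ bound on Fourier transforms and Plancherel's theorem now give
$$\big\||\mathbf x|^m\delta_\epsilon\big\|_\infty\le C\epsilon^{N+2-2m}\quad(m\ge1),\qquad\big\||\mathbf x|^m\delta_\epsilon\big\|_2\le C\epsilon^{N-2m}\quad(m\ge0).\tag{5.9}$$

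For $\epsilon<R^{-1/2}$ take $m=1$ in the first inequality and $m=0$ in the second. For larger $\epsilon$ take $m>1+N/2$. The sums over $\epsilon$ are geometric and are dominated by $\epsilon\sim R^{-1/2}$. This proves Eq. (5.6) with $p=N/2$ at every velocity. (Related decay estimates for the Navier-Stokes initial value problem are given in Ref. [14].)

#### 2. Subsonic motion

If $v<c_{\rm s}$, then $|D_{\rm L}|\ge cq^2$. The longitudinal part of the error obeys $|\partial^m\hat\delta|\le Cq^{N-1-m}$. Splitting the dyadic sum at $\epsilon=1/R$ bounds it by $CR^{-N-2}$ pointwise and by $CR^{-N-1/2}$ in $L^2$.

For the transverse part put $n=\lceil N/2\rceil$ and $d_{\rm T}=|z+q^2|$, which is comparable to $|\omega|+q^2$. Every monomial $z^j(q^2)^l$ omitted from $\phi_v$ or $H_{\rm T}$ has $j+2l\ge N$, and hence $j+l\ge n$. A derivative of the transverse projector costs a factor $1/q\le C/d_{\rm T}$. Eq. (3.7) therefore gives $|\partial^m\hat\delta|\le Cd_{\rm T}^{\,n-1-m}$.

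Now use dyadic regions $d_{\rm T}\sim\epsilon$, which have volume $O(\epsilon^2)$. The right sides of Eq. (5.9) are replaced by $C\epsilon^{n+1-m}$ and $C\epsilon^{n-m}$, for all $m\ge0$. Splitting the sum at $\epsilon=1/R$ proves Eq. (5.6) with $p=n$.

#### 3. Optimality at first and second order

Suppose the $L^2$ bound in Eq. (5.6) holds with some exponent $p>0$. Let $\Delta_h^m$ be the finite difference of order $m>p$, with step $h$ along $\mathbf v$ in momentum space. It multiplies $\delta_N$ by $(e^{-ihx_\parallel}-1)^m$. Summing over dyadic shells in $|\mathbf x|$ gives
$$\|\Delta_h^m\hat\delta\|_2\le Ch^p .\tag{5.10}$$

Take $N=2$ and let $q\to0$ with $\xi=\omega/q^2$ fixed. The leading term omitted from $D_{\rm T}$ is $-q^4/32$, and Eq. (3.7) gives
$$\mathbf S-\mathbf S_2\to\mu\mathbf v\left[\frac1{2(1-4i\xi)^2}-\frac2{1-4i\xi}\right].\tag{5.11}$$
Including the second order source removes the simple pole but leaves the double pole.

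This limit is not a polynomial in $\xi$. For $h=\epsilon^2$, the difference $\Delta_h^m\hat\delta$ is therefore bounded below on a part of the region $q\sim\epsilon$, $|\xi|\le1$ having volume of order $\epsilon^4$. Thus $\|\Delta_h^m\hat\delta\|_2\ge ch$, and $p\le1$ at every velocity. A double pole also remains in both forms of second order hydrodynamics used in Ref. [7], which have $H_{\rm T}=1$ and $H_{\rm T}=1/(1-H_1z)$.

For $N=1$ and $v>c_{\rm s}$, hold $\xi=(\omega-c_{\rm s}q)/q^2$ fixed instead. Then $q(\mathcal E-\mathcal E_1)$ tends to a rational function of $\xi$ with a double pole proportional to $H_1\ne0$. The same argument gives $\|\Delta_h^m\hat\delta\|_2\ge ch^{1/2}$, so $p\le\frac12$.

## VI. Discussion

The exponents for the approximations now available are as follows.

| Order | Source of coefficients | $p$ for $v>c_{\rm s}$ | $p$ for $v<c_{\rm s}$ |
|---|---|---|---|
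| $N=1$ | Ref. [5] | $1/2$ (optimal) | $1$ |
| $N=2$ | Ref. [7] | $1$ (optimal) | $1$ (optimal) |
| $N=4$ | Eqs. (5.2)–(5.4) | $2$ | $2$ |
| any $N$ | Eqs. (4.13)–(4.15) | $N/2$ | $\lceil N/2\rceil$ |

Here "optimal" refers to the $L^2$ bound.

These exponents have a simple interpretation. The Mach cone and the diffusion wake both have width of order $\sqrt R$, so one more gradient gains a factor $R^{-1/2}$. In the diffusion wake, time derivatives count as two transverse derivatives, and the gains come in pairs. This agrees with the numerical observation of Ref. [5] that hydrodynamics works better for subsonic motion, with the largest discrepancy near the Mach cone. Second order hydrodynamics does not improve the exponent in the diffusion wake because it misses part of the $q^4$ term in the shear dispersion relation, a fact noted in Ref. [15].

The zero temperature field of the quark, which falls as $|\mathbf x|^{-4}$, was subtracted in Ref. [5]. That subtraction leaves Eq. (5.6) intact for $N\le4$. At sufficiently high order it must not be made, since it introduces a power law tail which hydrodynamics does not contain.

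Our results have three limitations.

* We have not estimated the constant in Eq. (5.6). The bound gives the rate at which hydrodynamics becomes accurate, but not the distance at which a given accuracy is reached.
* The resolution is arbitrary but fixed, and we have not shown uniformity as the window is removed.
* The domain (4.12) is sufficient for convergence but is not claimed to be maximal. Convergence there does not imply convergence as $N\to\infty$ for a wake containing larger momenta [12].

## VII. Conclusions

At large $N_{\rm c}$ and strong coupling, the stress-energy tensor of a quark moving through an SYM plasma obeys an exact sourced constitutive relation with a convergent gradient expansion. The source is the overlap of the string with a radial kernel that is common to all probes and whose integral is the viscosity function. At any fixed resolution, hydrodynamics of sufficiently high order reproduces the wake to any prescribed inverse power of distance. The closed form coefficients given here achieve a relative error $O(R^{-2})$ at every velocity, an accuracy which second order hydrodynamics cannot reach.

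## Appendix A: Real Nonzero Momentum

We show that $\Delta T^{\mu\nu}$ is analytic near every real $\mathbf q\ne0$, with $\omega=\mathbf v\cdot\mathbf q$.

Since $y+(\mathcal Ky)'=2y-3\mathcal Ky/u$, the equation for $y$ can be written as
$$-(fy)'+2zy=g+\tilde{\mathcal G}y,\qquad \tilde{\mathcal G}y=\frac{3z}u\mathcal Ky+\int_0^uk(s/u)\,y\,ds .$$
Its bounded solutions satisfy $y=\mathcal R_z(g+\tilde{\mathcal G}y)$, where
$$\mathcal R_zh=\frac1{f(u)}\int_u^1ds\;h(s)\exp\Big(-2z\int_u^s\frac{ds'}{f(s')}\Big).\tag{A1}$$
This operator is bounded on $C[0,1]$ and analytic for ${\rm Re}\,z>-2$.

The operator $\tilde{\mathcal G}$ maps the unit ball to a bounded family which is equicontinuous away from $u=0$. Also, $\|\mathcal R_zh\|$ is controlled by the $L^1$ norm of $h$ on $[0,\frac12]$ together with its supremum on $[\frac12,1]$. Hence $\mathcal R_z\tilde{\mathcal G}$ is compact. Adding the four unknowns $(\mathcal E,\mathbf S)$ and the four equations (3.1) gives an analytic Fredholm system of index zero. It suffices to show that the source-free system has only the zero solution.

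Given a source-free solution, determine $h_{tt}$ from the $tu$ Einstein equation, with integration constant fixed by $\mathcal E$. By the Bianchi identities the remaining Einstein equations reduce to boundary energy-momentum conservation [9, 13], which holds. We thus have a normalizable solution of all the linearized equations, regular at the horizon.

Consider its gauge invariants $Z_s$, $s=0,1,2$, in the form used in Ref. [5] (see also Ref. [16]). Each obeys a second order equation with real coefficients. Because $\omega^2<q^2$, the normalizable solution of each equation is unique up to scale. Its leading coefficient at $u=0$ is a nonzero multiple of the helicity $s$ variable of $\Delta T^{\mu\nu}$.

*Case $\omega\ne0$.* By uniqueness, each component of $Z_s$ is a constant times a real function near $u=0$. By analyticity this holds on all of $0<u<1$. Regularity at the horizon requires $Z_s$ to be $(1-u)^{-i\omega/4}$ times an analytic function. These two properties are compatible only if $Z_s=0$.

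*Case $\omega=0$.* Put $Z_2=\psi_2$, $Z_1=u^3\psi_1$ and $Z_0=(1+u^4)\psi_0$. The equations of Ref. [5] become
$$(fW_s\psi_s')'=q^2W_s\psi_s,\qquad W_2=\frac1{u^3},\quad W_1=u^3,\quad W_0=\frac{(1+u^4)^2}{u^3(3-u^4)^2}.\tag{A2}$$
Normalizability means $\psi_{0},\psi_2=O(u^4)$ and $\psi_1=O(1)$. Multiplying by $\bar\psi_s$ and integrating, the boundary terms vanish and
$$\int_0^1W_s\left(f|\psi_s'|^2+q^2|\psi_s|^2\right)du=0 .$$
So again $Z_s=0$.

In both cases conservation and tracelessness then give $\Delta T^{\mu\nu}=0$. Thus $g=0$ and $y(0)=0$. The equation $fy=-\int_0^u\mathcal Gy\,ds$ is of Volterra type, and so $y=0$.

## Appendix B: Small Momentum Asymptotics

Integrals without limits run over $0<u<1$, and $\ell\equiv\ln(2a)$. Write
$$A=1+zA_1+z^2A_2+PA_P+\tilde PA_{\tilde P}+\cdots,\qquad B=\tfrac14f+zB_1+\cdots.$$
Iterating Eq. (4.13) gives
$$\begin{aligned}A_1'&=-\frac{1+u^3}f,&A_1&=-\tfrac12\theta+\tfrac12\ln(1-u)+\tfrac14\ln(1+u^2),\\
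A_2'&=A_1A_1'-\frac{ua}2-\frac{u^3\ell}{2f},\qquad&A_P&=-\tfrac14u,\qquad A_{\tilde P}=\tfrac14\ln(1+u^2).\end{aligned}\tag{B1}$$
We use the following standard integrals:
$$\begin{gathered}\int\ell=2-\frac\pi2,\quad\int u^2\ell=\frac\pi6-\frac49,\quad\int ua\ell=\frac{L^2}4,\quad\int a\ell=G-\frac{\pi L}4,\quad\int\frac\theta u=G,\\
\int\frac{u^3\ell}f=\frac{\pi^2}{48}-\frac{L^2}4,\quad\int\frac\ell f=\frac G2-\frac{\pi L}8+\frac{\pi^2}{32},\quad\int\frac{\theta^2}{u^2}=G+\frac{\pi L}4-\frac{\pi^2}{16},\\
\int A_1=\frac L2-1,\quad\int aA_1=\frac{3\pi L}{16}-\frac{3G}4-\frac{\pi^2}{64},\quad\int uaA_1=-\frac12\int\frac{(1+u^3)\ell}f .\end{gathered}\tag{B2}$$

### 1. Source

At degree zero, Eq. (4.15) gives $\tau/\mu=-V$. At degree one the coefficients are
$$\begin{aligned}zV:&\quad\int\frac{\theta-u}{u^2}-3\int u^2A_1-\frac43=\Big(1-\frac\pi4-\frac L2\Big)+\Big(\frac13+\frac\pi4\Big)-\frac43=-\frac L2,\\
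X:&\quad-\frac12\int fa-\frac23=-1 .\end{aligned}$$

At degree two, let $\gamma\equiv3\int u^2A_{\tilde P}=\frac13+\frac L4-\frac\pi8$. The $P$ and $\tilde P$ terms of $A$, acting on $-3u^2V$, contribute
$$\gamma q^2V+\left(\tfrac3{16}-\gamma\right)\left(2zX-\tfrac23v^2Q\right).$$
The total coefficient of $q^2V$ is therefore $\gamma-\frac13=-(\pi-2L)/8$.

The coefficient of $zX$ is
$$\frac16+2\Big(\frac3{16}-\gamma\Big)+\frac12\int\frac{f(a\theta-u)}{u^2}-2\int aB_1=\frac34+\frac\pi8-L .$$
The third term equals $\frac58-\frac\pi4$. For the last, $\int aB_1=\int A_1(\mathcal K\theta)'$ and $\mathcal K\theta=\frac16-f(\theta-ua)/4u^3$, so
$$-2\int aB_1=\frac12\int\frac{(1+u^3)(\theta-ua)}{u^3}=\frac14+\frac\pi8-\frac L2 .$$

At $z=0$ the function $b$ is $b_0=(\theta-ua)/2u^3$, which obeys $ub_0'=a^2-3b_0$. The coefficient of $Q$ is
$$\frac16+v^2\left[-\frac7{36}-\frac23\Big(\frac3{16}-\gamma\Big)+\frac13\int b_0+\frac1{12}\int\frac{f(2-3b_0-a^2)}u\right].$$
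The two integrals are $\frac14$ and $\frac\pi2-\frac56$, which gives $\phi_3$ in Eq. (5.1).

The coefficient of $z^2V$ is $\int[\theta^2/2u^2+A_1(\theta-u)/u^2-3u^2A_2]$. Integrate the last term by parts using Eq. (B1). The function then multiplying $A_1$ is
$$\frac{\theta-u}{u^2}+u^2+a=-\frac d{du}\left[\frac{1-u^3}3+\frac{(1-u)\theta}u-\frac\ell2\right].$$
A second integration by parts gives
$$\int\left[\frac{\theta^2}{2u^2}-\frac\theta u+a\theta-\frac{u^2+a}3+\frac{(1-u^3)ua}2+\frac\ell2\Big(u^2+a+\frac{2u^3}f\Big)\right]=\chi .$$
This completes Eq. (5.1).

### 2. Constitutive Relation

The coefficients $H_1$, $H_P$, $H_{\tilde P}$ and $H_2=\int(1-u)A_2'$ follow directly from Eqs. (B1) and (B2). For degree three, define
$$y_0=\frac{1-u}f,\qquad Y=\mathcal Iy_0,\qquad j=\int_0^us^3y_0\,ds,\qquad F=1-u-\frac\ell2-\frac{1-u^3}{u^3}\,j .$$
Integrating $A=1+\mathcal R^{\rm T}\mathcal G^{\rm T}A$ and using $\mathcal R1=y_0$ gives the exact identity
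$$H=1+\int A\,\mathcal Gy_0=1+\int A\left[zF'-P(\mathcal KY)'+\tilde P\,\frac j{u^3}\right].\tag{B3}$$
Thus Eq. (B1) suffices at this degree.

Using $\mathcal KY=(2u-u^2-2fY)/8u^3$ and integrating by parts,
$$H_{zP}=\frac14\int F+\int\frac{1+u^3}f\Big(\frac18-\mathcal KY\Big)=\frac14\Big(\frac32-\frac\pi8-\frac{5L}4\Big)+\frac{1+L}{16}.$$

Next, $H_{z\tilde P}=-\frac12\int uaF+\int A_1j/u^3$. Integrate the second term by parts with
$$\int_u^1\frac j{s^3}\,ds=\frac{(1-u^2)j}{2u^2}+\frac12\int_u^1s(1-s)a\,ds .$$
The terms containing $j$ combine to $-\int uaj=-\frac12\int u^3y_0\ell$. Hence
$$H_{z\tilde P}=-\frac12\int ua\Big(1-u-\frac\ell2\Big)-\frac12\int u^3y_0\ell+\frac12\int u(1-u)aA_1,$$
which is evaluated by Eq. (B2).

Finally $H_3=-\int FA_2'$, so that
$$H_3+H_{z\tilde P}=\int A_1(1-ua-uaj)+\frac12\int\ell\left[A_1A_1'+j'-j(1-j')-\frac{u^3\ell}{2f}\right].$$
Use $\ell'=-2ua$, $\;j'-u(1-j')=-ua$ and $A_1+u-j=\frac12\ln f$. After integration by parts, the terms quadratic in $A_1$ and $u-j$ form a square, leaving
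$$H_3+H_{z\tilde P}=\int(1-u)aA_1-\frac{L^2}8+\frac18\int ua\ln^2f-\frac14\int\frac{u^3\ell^2}f .$$
Integrating the last term by parts and setting $x=u^2$, the last two terms become
$$\frac1{16}\int_0^1\frac{dx}{1+x}\left[\ln^2(2-2x)-\ln^2\frac2{1+x}\right]=\frac{L^3}8-\frac{\pi^2L}{48}+\frac{7\zeta(3)}{64},$$
by the known values of ${\rm Li}_2(\frac12)$ and ${\rm Li}_3(\frac12)$. This completes Eq. (5.4).

## References

[1] CMS Collaboration, *Observation of the jet diffusion wake using dijets in heavy ion collisions*, arXiv:2602.19431.

[2] J. Casalderrey-Solana, J. G. Milhano, D. Pablos, K. Rajagopal and X. Yao, *Jet wake from linearized hydrodynamics*, arXiv:2010.01140; *Computationally efficient description of medium response to jets in heavy ion collisions*, arXiv:2609.10679.

[3] C. P. Herzog, A. Karch, P. Kovtun, C. Kozcaz and L. G. Yaffe, *Energy loss of a heavy quark moving through $\mathcal N=4$ supersymmetric Yang-Mills plasma*, hep-th/0605158; S. S. Gubser, *Drag force in AdS/CFT*, hep-th/0605182.

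[4] J. J. Friess, S. S. Gubser, G. Michalogiorgakis and S. S. Pufu, hep-th/0607022; P. M. Chesler and L. G. Yaffe, arXiv:0706.0368; S. S. Gubser, S. S. Pufu and A. Yarom, arXiv:0706.4307.

[5] P. M. Chesler and L. G. Yaffe, *The stress-energy tensor of a quark moving through a strongly-coupled $\mathcal N=4$ supersymmetric Yang-Mills plasma: comparing hydrodynamics and AdS/CFT*, Phys. Rev. D **78** (2008) 045013, arXiv:0712.0050.

[6] S. S. Gubser and A. Yarom, *Linearized hydrodynamics from probe-sources in the gauge-string duality*, arXiv:0803.0081.

[7] J. Hong, D. Teaney and P. M. Chesler, *The wake of a heavy quark in non-Abelian plasmas: comparing kinetic theory and the AdS/CFT correspondence*, arXiv:1110.5292.

[8] M. Lublinsky and E. Shuryak, *Improved hydrodynamics from the AdS/CFT*, arXiv:0905.4069.

[9] Y. Bu and M. Lublinsky, *All order linearized hydrodynamics from fluid/gravity correspondence*, arXiv:1406.7222; *Linearized fluid/gravity correspondence: from shear viscosity to all order hydrodynamics*, arXiv:1409.3095.

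[10] P. Arnaudo, *Shear mode transport coefficients from multiple polylogarithms*, arXiv:2602.06120.

[11] S. Grozdanov, P. K. Kovtun, A. O. Starinets and P. Tadić, *On the convergence of the gradient expansion in hydrodynamics*, arXiv:1904.01018.

[12] M. P. Heller, A. Serantes, M. Spaliński, V. Svensson and B. Withers, *Hydrodynamic gradient expansion in linear response theory*, arXiv:2007.05524.

[13] H. Bondi, M. G. J. van der Burg and A. W. K. Metzner, Proc. Roy. Soc. A **269** (1962) 21; R. K. Sachs, Proc. Roy. Soc. A **270** (1962) 103. For the characteristic formulation in AdS, see P. M. Chesler and L. G. Yaffe, arXiv:1309.1439.

[14] D. Hoff and K. Zumbrun, *Multi-dimensional diffusion waves for the Navier-Stokes equations of compressible flow*, Indiana Univ. Math. J. **44** (1995) 603.

[15] R. Baier, P. Romatschke, D. T. Son, A. O. Starinets and M. A. Stephanov, *Relativistic viscous hydrodynamics, conformal invariance, and holography*, arXiv:0712.2451.

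[16] P. K. Kovtun and A. O. Starinets, *Quasinormal modes and holography*, hep-th/0506184.
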